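\documentclass[11pt,a4paper]{article}

\usepackage[margin=23mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfq}{\mathsf{q}}
\newcommand{\Lag}{\mathscr{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\def\d{\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Lax pairs from one extension bundle\\
\large -- A short proof that the Hitchin hierarchy is variational --}}
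\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caudrelier, Harland, Singh and Vicedo reduced a multiform version of $3$d mixed BF theory to a \emph{unifying action} and proved that its equations of motion are the Lax equations of Hitchin's integrable system. We give a shorter proof of this theorem, in arbitrary genus and with or without marked points. The operator $\partial_{t^i}-M_i$ is treated as a holomorphic section of an extension of the trivial line bundle by the adjoint bundle. If no such section commutes with the Lax matrix, one application of Serre duality produces a direction in which the action is not stationary. This replaces the construction of $M_i$ by successive cohomological corrections. We also prove that $M_i$ depends smoothly on the times, which the zero-curvature equations require.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

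\section{Introduction and summary of main results}

Hitchin's integrable system \cite{H} and its extension to curves with marked points \cite{Ma,Bo} are usually studied in Hamiltonian terms, or through Lax equations whose spectral parameter lies on a compact Riemann surface $C$ \cite{K,LOZ}. A Lagrangian description of the hierarchy by a single $1$-form is much more recent, and it draws on two lines of work.

\medskip

One is the theory of \emph{Lagrangian multiforms} initiated in \cite{LN}. For a finite-dimensional hierarchy, it replaces the Lagrangian by a $1$-form on the space of all times, whose integral must be stationary along every curve. Such $1$-forms were constructed on coadjoint orbits in \cite{CDS}, and the \emph{univariational principle} used below was formulated in \cite{CH}.

The other is \emph{$3$d mixed BF theory}. Vicedo and Winstone \cite{VW} related this gauge theory with line defects to the Hitchin system, identifying the second member of the Lax pair with minus the time component of the gauge field. They also derived from it a $1$d action for a single flow of the Gaudin model.

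\medskip

Caudrelier, Harland, Singh and Vicedo \cite{CHSV} brought the two together. To describe their result, we omit the marked points for the moment. A Higgs bundle is given by a transition function $\gamma$ around a point $\sfp\in C$ and by Lax matrices $L^0$ near $\sfp$ and $L^1$ away from $\sfp$, subject to $L^0=\gamma L^1\gamma^{-1}$. They showed that the BF multiform reduces to
\begin{equation*}
\Lag_{\rm H}=\Big(\frac{1}{2\pi\ii}\int_{c_\sfp}\langle L^0,\partial_{t^i}\gamma\,\gamma^{-1}\rangle-H_i\Big)\d t^i ,
\end{equation*}
where $c_\sfp$ encircles $\sfp$ and the $H_i$ are the Hitchin Hamiltonians \cite[Theorem 4.1]{CHSV}. Their main theorem \cite[Theorem 4.3]{CHSV} identifies the equations of motion of $\Lag_{\rm H}$ with a compatible hierarchy of Lax equations $\partial_{t^i}L=[M_i,L]$, where $M_i$ has a prescribed simple pole.\footnote{All references to \cite{CHSV} are to the arXiv version of September 2025.}

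The difficulty is that $M_i$ does not appear in $\Lag_{\rm H}$ and must be constructed from stationarity. In \cite{CHSV}, which contains the only proof we know of, this takes three stages. Serre duality for the adjoint bundle twisted at the pole gives a first candidate. A long exact sequence and a second use of duality correct its residue. A third use, for the bundle twisted at the marked points, together with the adjoint of a map between cohomology groups, corrects the candidate again so that the Lax equation holds.

\medskip

The purpose of this paper is to replace the three stages by one. We make the conditions on $M_i$ homogeneous by considering the operators $\lambda\partial_{t^i}-M$. Their gluing rule and their pole then define a holomorphic vector bundle $F$. We need a global section of $F$ which commutes with $L$ and has $\lambda\neq0$. If there is none, finite-dimensional linear algebra supplies an additive gluing problem for $1$-forms with values in $F^*$ whose obstruction vanishes. The solution of this problem has two components. The first is an admissible variation of the Lax matrix, and the second shows that the Euler--Lagrange expression on this variation equals $-1$. Neither the marked points nor stability enter this argument.

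The bundle $F$ is a version, with a prescribed pole, of Atiyah's extension \cite{At}. Introducing $\lambda$ is the familiar homogeneous form of the Lagrange multiplier rule \cite{Jo}, and the role of $M_i$ as a multiplier is already visible in the BF theory of \cite{VW,CHSV}. Serre duality also underlies the description of the symplectic form on Higgs moduli spaces in \cite{BR,Ma,Bo}, but we use no result from those works. The theorem is due to \cite{CHSV}. Our contribution is the argument of \S\ref{sec: extension}, together with the regularity statements of Appendix \ref{sec: regularity}.

\medskip

In \S\ref{sec: unifying} we fix notation, rederive the unifying Lagrangian $1$-form and compute its first variation. The main result, Theorem \ref{thm: main}, is proved in \S\ref{sec: Lax}, and \S\ref{sec: example} illustrates it in genus zero. Appendix \ref{sec: regularity} proves two facts about dependence on the times which are used tacitly in \cite{CHSV}. It calls on duality once more, for the adjoint bundle.

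\section{The unifying Lagrangian 1-form} \label{sec: unifying}

We introduce the fields in \S\ref{sec: setup}, obtain their Lagrangian from BF theory in \S\ref{sec: BF}, and state the variational principle in \S\ref{sec: principle}.

\subsection{Geometric setup} \label{sec: setup}

Let $C$ be a compact connected Riemann surface. Let $G$ be a connected complex matrix Lie group whose Lie algebra $\g$ carries a nondegenerate invariant symmetric bilinear form $\langle\cdot,\cdot\rangle$. Fix a coordinate disc $U_0=\{|z|<3\}$ centred at $\sfp\in C$ and put $U_1\coloneqq C\setminus\{\sfp\}$. With $c_\sfp$ the anticlockwise circle $|z|=3/2$, we abbreviate
\begin{equation*}
\oint\;\coloneqq\;\frac{1}{2\pi\ii}\int_{c_\sfp}.
\end{equation*}
For a meromorphic $1$-form on $U_1$ with finitely many poles, all outside $U_0$, the residue theorem says that $\oint$ is minus the sum of the residues.

We choose the following data, with all points outside $U_0$:
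\begin{itemize}
\item[$(i)$] distinct marked points $\sfp_\alpha$ and elements $\Lambda_\alpha\in\g$, for $\alpha=1,\ldots,N$ with $N\geq0$;
\item[$(ii)$] points $\sfq_i$, local coordinates $z_i$ centred at them, and invariant polynomials $P_i$ on $\g$, for $i=1,\ldots,n$. The $\sfq_i$ differ from the marked points but may coincide with each other.
\end{itemize}

A \emph{configuration} consists of a holomorphic map $\gamma:U_0\cap U_1\to G$, elements $\varphi_\alpha\in G$, and $\g$-valued $1$-forms $L^I$ on $U_I$, for $I=0,1$, which are holomorphic apart from at most simple poles at the $\sfp_\alpha$. These depend smoothly on $t\in\RR^n$ and satisfy
\begin{equation} \label{constraint}
L^0=\gamma L^1\gamma^{-1},\qquad \Res_{\sfp_\alpha}L^1=L_\alpha\coloneqq-\varphi_\alpha\Lambda_\alpha\varphi_\alpha^{-1}.
\end{equation}
Let $E_t$ be the holomorphic vector bundle with transition function $\Ad_{\gamma(t)}$. As in \cite{CHSV}, the configuration is called \emph{stable} if, for every $t$, zero is the only holomorphic section of $E_t$ commuting with $L$.

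Writing $L^1=L_{z_i}\d z_i$ near $\sfq_i$, we set
\begin{equation*}
H_i\coloneqq P_i\big(L_{z_i}(\sfq_i)\big),\qquad X_i\coloneqq\nabla P_i\big(L_{z_i}(\sfq_i)\big),
\end{equation*}
where the gradient is taken with respect to $\langle\cdot,\cdot\rangle$. We write $\partial_i=\partial_{t^i}$, and sum over a time index only when it is paired with $\d t^i$ or $\delta t^i$. The \emph{unifying Lagrangian $1$-form} is
\begin{equation} \label{LH}
\Lag_{\rm H}\coloneqq\Big(\oint\langle L^0,\partial_i\gamma\,\gamma^{-1}\rangle+\sum_\alpha\langle\Lambda_\alpha,\varphi_\alpha^{-1}\partial_i\varphi_\alpha\rangle-H_i\Big)\d t^i .
\end{equation}

\subsection{Reduction of the 3d mixed BF Lagrangian 1-form} \label{sec: BF}

The BF theory has a Higgs field $B$ and a partial connection $A''+\A_i\d t^i$. After integration over $C$, its Lagrangian $1$-form with defects reads
\begin{equation} \label{LBF}
\Lag_{\rm BF}=\Big(\frac{1}{2\pi\ii}\int_C\big\langle B,\bar\partial^{A''}\A_i-\partial_iA''\big\rangle+\sum_\alpha\big\langle\Lambda_\alpha,\varphi_\alpha^{-1}\big(\partial_i+\A_i(\sfp_\alpha)\big)\varphi_\alpha\big\rangle-H_i\Big)\d t^i .
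\end{equation}
The terms containing $\A_i$ impose the moment map constraint. In trivialisations over $U_0$ and $U_1$ with $A''=0$, this constraint says that $B$ is a Lax matrix $L$ as in \eqref{constraint}. The gauge field then consists of smooth maps $\A^I_i:U_I\to\g$ with
\begin{equation} \label{A gluing}
\A^0_i=\gamma\A^1_i\gamma^{-1}-\partial_i\gamma\,\gamma^{-1}.
\end{equation}
For completeness we include \cite[Theorem 4.1]{CHSV}. As there, the proof rests on Stokes's theorem.

\begin{theorem} \label{thm: reduction}
If $A''=0$ and $B=L$, then $\Lag_{\rm BF}=\Lag_{\rm H}$ for every $\A$. Moreover, $\Lag_{\rm H}$ is invariant under
$(\gamma,L^I,\varphi_\alpha)\mapsto\big(h_0\gamma h_1^{-1},\,h_IL^Ih_I^{-1},\,h_1(\sfp_\alpha)\varphi_\alpha\big)$
for holomorphic maps $h_I:U_I\to G$ depending smoothly on $t$.
\end{theorem}
\begin{proof}
Away from $\sfp$ and the $\sfp_\alpha$ we have $\langle L,\bar\partial\A_i\rangle=-\d\langle L^1,\A^1_i\rangle$. Near $\sfp$, equation \eqref{A gluing} gives $\langle L^1,\A^1_i\rangle=\langle L^0,\A^0_i\rangle+\langle L^0,\partial_i\gamma\,\gamma^{-1}\rangle$, where the first term is smooth at $\sfp$ and the second is holomorphic on $U_0\cap U_1$. Removing small discs around these points, applying Stokes's theorem and shrinking the discs, we find
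\begin{equation*}
\frac{1}{2\pi\ii}\int_C\langle L,\bar\partial\A_i\rangle=\oint\langle L^0,\partial_i\gamma\,\gamma^{-1}\rangle+\sum_\alpha\langle L_\alpha,\A^1_i(\sfp_\alpha)\rangle .
\end{equation*}
The sum cancels the terms containing $\A_i(\sfp_\alpha)$ in \eqref{LBF}, leaving \eqref{LH}. For the second claim, choose a solution of \eqref{A gluing} using a partition of unity and let $\A^I_i\mapsto h_I\A^I_ih_I^{-1}-\partial_ih_I\,h_I^{-1}$. Each term of \eqref{LBF} is then unchanged.
\end{proof}

\subsection{Univariational principle} \label{sec: principle}

At a fixed time, write an infinitesimal change of the fields as $v=(\xi,b^0,b^1,(\eta_\alpha))$, where
\begin{equation*}
\xi=\delta\gamma\,\gamma^{-1},\qquad b^I=\delta L^I,\qquad \eta_\alpha=\delta\varphi_\alpha\,\varphi_\alpha^{-1}.
\end{equation*}
Here $\xi$, $b^0$ and $b^1$ are holomorphic on their domains, except that $b^1$ has at most simple poles at the $\sfp_\alpha$, with residues $[\eta_\alpha,L_\alpha]$. We call $v$ a \emph{tangent vector} if it also satisfies the linearisation of the first constraint in \eqref{constraint}, that is, if
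\begin{equation} \label{Phi}
\Phi_t(v)\coloneqq\gamma b^1\gamma^{-1}+[\xi,L^0]-b^0
\end{equation}
vanishes. A \emph{variation} is a smooth family of tangent vectors $v(t)$ together with smooth functions $\delta t^j(t)$, all compactly supported in $t$. Thus, as in \cite[\S4.2]{CHSV}, the times parametrise the configuration but are also varied.

A configuration is \emph{stationary} if the first variation of $S_\Gamma=\int_\Gamma\Lag_{\rm H}$ vanishes for every variation and every curve $\Gamma$ in $\RR^n$ with both ends at infinity. The first term of \eqref{LH} equals $\oint\langle L^1,\gamma^{-1}\partial_i\gamma\rangle$. Using $\delta(\gamma^{-1}\partial_i\gamma)=\gamma^{-1}(\partial_i\xi)\gamma$ and its analogue for $\varphi_\alpha$, and integrating by parts along $\Gamma$, we obtain
\begin{equation*}
\delta S_\Gamma=\int_\Gamma\big(\EL_i(v)+\partial_iH_j\,\delta t^j\big)\d t^i ,
\end{equation*}
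where
\begin{equation} \label{EL}
\EL_i(v)\coloneqq\oint\langle b^1,\gamma^{-1}\partial_i\gamma\rangle-\oint\langle\xi,\partial_iL^0\rangle+\sum_\alpha\langle\eta_\alpha,\partial_iL_\alpha\rangle-\Res_{\sfq_i}\frac{\langle b^1,X_i\rangle}{z_i}.
\end{equation}
We may multiply a variation by a bump function and take $\Gamma$ to be a coordinate line. Stationarity is therefore equivalent to the equations $\partial_iH_j=0$ and $\EL_i(v(t))=0$, for all $i$, $j$, $t$ and all variations.

\section{Hitchin system in Lax form from the unifying action} \label{sec: Lax}

By a \emph{Lax partner} for the time $t^i$ we mean a pair of $\g$-valued functions $M^0_i$ on $U_0$ and $M^1_i$ on $U_1$, holomorphic apart from at most a simple pole at $\sfq_i$, such that
\begin{subequations} \label{partner}
\begin{gather}
M^0_i=\gamma M^1_i\gamma^{-1}+\partial_i\gamma\,\gamma^{-1},\qquad \Res_{\sfq_i}M^1_i\d z_i=X_i, \label{M constraints}\\
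\partial_iL^I=[M^I_i,L^I],\qquad I=0,1. \label{Lax eq}
\end{gather}
\end{subequations}
This notion makes sense at each $t$ separately. We recall the form of Serre duality we need in \S\ref{sec: Serre}, construct Lax partners in \S\ref{sec: extension}, and deduce the main theorem in \S\ref{sec: eom}.

\subsection{Serre duality as a gluing statement} \label{sec: Serre}

We use Serre's theorem \cite{Se} in its Dolbeault form. For a holomorphic vector bundle $V$ on $C$, the space $H^0(C,V)$ is finite-dimensional. Moreover, a smooth $V^*$-valued $(1,1)$-form $\theta$ equals $\bar\partial\tau$ for a smooth $V^*$-valued $(1,0)$-form $\tau$ if and only if $\int_C\theta(s)=0$ for all $s\in H^0(C,V)$. The following consequence is standard.

\begin{lemma} \label{lem: gluing}
Let $W_0=\{|z|<R\}$ and $W_1=C\setminus\{|z|\leq r\}$, where $0\leq r<3/2<R\leq3$. Let $\omega$ be a holomorphic $V^*$-valued $1$-form on $W_0\cap W_1$ with $\oint\omega(s)=0$ for all $s\in H^0(C,V)$. Then $\omega=\sigma^1-\sigma^0$ for holomorphic $V^*$-valued $1$-forms $\sigma^I$ on $W_I$.
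\end{lemma}
\begin{proof}
Let $\chi$ be smooth, compactly supported in $W_0$ and equal to $1$ for $|z|\leq3/2$. Put $\theta=\bar\partial\chi\wedge\omega$, extended by zero. Stokes's theorem gives $\int_C\theta(s)=-2\pi\ii\oint\omega(s)=0$, so $\theta=\bar\partial\tau$. Take $\sigma^1=\chi\omega-\tau$ and $\sigma^0=(\chi-1)\omega-\tau$.
\end{proof}

\subsection{The Lax partner as a section of an extension bundle} \label{sec: extension}

Throughout this subsection $t$ and $i$ are fixed, and a dot denotes $\partial_i$. Let $\Xi\coloneqq z^{-1}\g[z^{-1}]$.

\begin{proposition} \label{prop: alternative}
For any configuration, stable or not, the following hold.
\begin{itemize}
\item[$(a)$] If a Lax partner $M$ exists, then $\EL_i(v)=\oint\langle\Phi_t(v),M^0\rangle$ for every infinitesimal change $v$. In particular, $\EL_i$ vanishes on tangent vectors.
\item[$(b)$] If no Lax partner exists, then $\EL_i(v)=-1$ for some tangent vector $v$ with $\xi\in\Xi$ and all $\eta_\alpha=0$.
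\end{itemize}
\end{proposition}
\begin{proof}
$(a)$ The residue of \eqref{Lax eq} at $\sfp_\alpha$ is $\dot L_\alpha=[M^1(\sfp_\alpha),L_\alpha]$. By the residue theorem, the last two terms of \eqref{EL} therefore add up to $\oint\langle b^1,M^1\rangle$. Using \eqref{partner} we get
\begin{equation*}
\EL_i(v)=\oint\langle\gamma b^1\gamma^{-1},M^0\rangle-\oint\langle\xi,[M^0,L^0]\rangle=\oint\langle\Phi_t(v)+b^0,M^0\rangle ,
\end{equation*}
and $\oint\langle b^0,M^0\rangle=0$ by Cauchy's theorem.

$(b)$ Define a holomorphic vector bundle $F$ with fibre $\CC\oplus\g$ as follows. A local section $s$ is represented by holomorphic pairs $(\lambda,M^0)$ over $U_0$ and $(\lambda,M^1)$ over $U_1\setminus\{\sfq_i\}$, related by
\begin{equation} \label{F gluing}
M^1=\gamma^{-1}M^0\gamma-\lambda\,\gamma^{-1}\dot\gamma .
\end{equation}
Near $\sfq_i$ it is represented by the holomorphic pair $(\lambda,M^1-\lambda X_i/z_i)$. On a global section $\lambda$ is constant, and the global sections with $\lambda=1$ are exactly the solutions of \eqref{M constraints}. Over $U_0$ define the holomorphic bundle map
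\begin{equation*}
Ts\coloneqq\lambda\dot L^0-[M^0,L^0].
\end{equation*}
On $U_0\cap U_1$ we have $Ts=\gamma(\lambda\dot L^1-[M^1,L^1])\gamma^{-1}$. By analytic continuation, a global section with $\lambda=1$ and $Ts=0$ is thus a Lax partner.

By hypothesis, then, the linear functional $\lambda$ on $H^0(C,F)$ vanishes on $\ker T$. The functionals $s\mapsto\oint\langle\xi,Ts\rangle$ with $\xi\in\Xi$ are the linear combinations of the Taylor coefficients of $Ts$ at $\sfp$. They form a vector space whose common kernel is $\ker T$. Since $H^0(C,F)$ is finite-dimensional, $\lambda$ is one of them. For the corresponding $\xi$, the $F^*$-valued $1$-form on $U_0\cap U_1$ given by
\begin{equation*}
\omega(s)\coloneqq\lambda\,\frac{\d z}{z}-\langle\xi,Ts\rangle
\end{equation*}
satisfies $\oint\omega(s)=0$ for all global $s$. Lemma \ref{lem: gluing} gives $\omega=\sigma^1-\sigma^0$ with $\sigma^I$ holomorphic on $U_I$.

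Write $\sigma^I(s)=\langle b^I,M^I\rangle+\lambda\beta^I$. The $1$-forms $b^I$ and $\beta^I$ are holomorphic on $U_I$, except that at $\sfq_i$ it is $\beta^1+\langle b^1,X_i\rangle/z_i$ which is holomorphic, in place of $\beta^1$. Substituting \eqref{F gluing} in $\omega=\sigma^1-\sigma^0$ and comparing the coefficients of $M^0$ and of $\lambda$, we find
\begin{subequations}
\begin{align}
\gamma b^1\gamma^{-1}-b^0&=[L^0,\xi], \label{first component}\\
\beta^1-\beta^0-\langle b^1,\gamma^{-1}\dot\gamma\rangle&=\frac{\d z}{z}-\langle\xi,\dot L^0\rangle . \label{second component}
\end{align}
\end{subequations}
Equation \eqref{first component} says that $v=(\xi,b^0,b^1,0)$ is a tangent vector. Now apply $\oint$ to \eqref{second component}. Since $\oint\beta^0=0$ and $\oint\beta^1=\Res_{\sfq_i}\big(\langle b^1,X_i\rangle/z_i\big)$, the result is $\EL_i(v)=-1$.
\end{proof}

\begin{remark}
Some form of duality is unavoidable here. Take $N=0$, $L=0$ and $P_i$ homogeneous of degree at least two. The proposition then says that $\gamma^{-1}\dot\gamma$ is a \v{C}ech coboundary exactly when it pairs to zero with every holomorphic $E_t$-valued $1$-form.
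\end{remark}

\subsection{Equations of motion} \label{sec: eom}

\begin{theorem}[{\cite[Theorem 4.3]{CHSV}}] \label{thm: main}
A stable configuration is stationary for the unifying action if and only if it has a Lax partner $M_i$ for every $i$ and every $t$. In that case $M_i$ is unique, depends smoothly on $t$, and satisfies
\begin{equation} \label{ZC}
\partial_iM^I_j-\partial_jM^I_i-[M^I_i,M^I_j]=0,\qquad I=0,1.
\end{equation}
The equations of motion for the times are the conservation laws $\partial_iH_j=0$, and these follow from the Lax equations.
\end{theorem}
\begin{proof}
Suppose that a Lax partner fails to exist at some $t$. The tangent vector of Proposition \ref{prop: alternative}$(b)$ extends to a variation by Lemma \ref{lem: regularity}$(a)$, so the configuration is not stationary. Conversely, suppose that all Lax partners exist. Then $\EL_i$ vanishes on tangent vectors by Proposition \ref{prop: alternative}$(a)$. Also, \eqref{Lax eq} and the invariance of $P_j$ give $\partial_iP_j(L_{z_j})=0$ on a punctured neighbourhood of $\sfq_j$, so $\partial_iH_j=0$ by continuity. By \S\ref{sec: principle} these are the equations for the times, and the configuration is stationary.

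The difference of two Lax partners is a holomorphic section of $E_t$ commuting with $L$, so it vanishes. Smoothness is Lemma \ref{lem: regularity}$(b)$.

It remains to prove \eqref{ZC}, which says that the operators $D^I_i\coloneqq\partial_i-M^I_i$ commute. By \eqref{partner} we have $D^0_i=\gamma D^1_i\gamma^{-1}$ and $[D_i,L]=0$. Hence $[D_i,D_j]$ is a section of $E_t$ commuting with $L$, holomorphic away from $\sfq_i$ and $\sfq_j$. By stability it is enough to exclude a pole at a point $\sfq\in\{\sfq_i,\sfq_j\}$.

Near $\sfq$, put $Q_k\coloneqq\nabla P_k(L_{z_k})/z_k$ if $\sfq_k=\sfq$, and $Q_k\coloneqq0$ otherwise. Then $M^1_k-Q_k$ is regular at $\sfq$. The gradient of an invariant polynomial $P$ is equivariant, so its derivative at $Y\in\g$ in the direction $[Z,Y]$ is $[Z,\nabla P(Y)]$. This and \eqref{Lax eq} give $[D_i,Q_j]=[D_j,Q_i]=0$. It also shows that whatever commutes with $Y$ commutes with $\nabla P(Y)$, which gives first $[Q_i,L]=0$ and then $[Q_i,Q_j]=0$. Therefore
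\begin{equation*}
[D_i,D_j]=[D_i+Q_i,\,D_j+Q_j],
\end{equation*}
and the right-hand side is regular at $\sfq$.
\end{proof}

\begin{remark} \label{rem: uniqueness}
Uniqueness refers to the full system \eqref{partner}, and this is also what the proof in \cite{CHSV} establishes. The constraints \eqref{M constraints} alone fix $M_i$ up to $H^0(C,E_t)$. They therefore determine $M_i$ precisely when this space vanishes, as it does over a stable principal bundle with $G$ semisimple.
\end{remark}

\section{Example: rational Gaudin hierarchy} \label{sec: example}

Let $C$ be the Riemann sphere, with a coordinate $w$ in which $\sfp$ lies at infinity, and take $z_i=w-w(\sfq_i)$. For a configuration with $\gamma=1$, the constraints \eqref{constraint} and \eqref{M constraints} give
\begin{equation*}
L^1=\sum_\alpha\frac{L_\alpha\,\d w}{w-w(\sfp_\alpha)},\qquad\sum_\alpha L_\alpha=0,\qquad M^1_i=\frac{X_i}{w-w(\sfq_i)}+K_i ,
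\end{equation*}
with $K_i(t)\in\g$ arbitrary. This is the freedom described in Remark \ref{rem: uniqueness}. Stability means that no nonzero element of $\g$ commutes with all the $L_\alpha$. For a stable stationary configuration, $K_i$ is then fixed by the Lax equations
\begin{equation*}
\partial_iL_\alpha=\Big[\frac{X_i}{w(\sfp_\alpha)-w(\sfq_i)}+K_i,\;L_\alpha\Big].
\end{equation*}
Evaluating \eqref{ZC} at $\sfp$ shows that the operators $\partial_i-K_i$ commute, so $K_i=\partial_ih\,h^{-1}$ for some $h:\RR^n\to G$. The change of trivialisation $h_0=h_1=h^{-1}$ removes $K_i$ and leaves the Gaudin equations of \cite{CDS,VW}.

\section{Conclusion and outlook}

We obtained the Lax equations of the Hitchin hierarchy from the unifying action by placing the gluing rule and the pole of $M_i$ in a single vector bundle. Proposition \ref{prop: alternative} identifies $M^0_i$ as the Lagrange multiplier of the constraint $L^0=\gamma L^1\gamma^{-1}$. It holds without stability, which is needed only for uniqueness, flatness and the regularity statements of the appendix.

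The Hamiltonian enters the bundle $F$ only through its trivialisation at $\sfq_i$. We therefore expect the same construction to apply to Hamiltonians involving derivatives of $L$, for which $M_i$ has poles of higher order.

\appendix

\section{Dependence on the times} \label{sec: regularity}

Proposition \ref{prop: alternative} concerns one value of $t$, whereas variations and the zero-curvature equations involve families. Both of the required statements come from a right inverse of the linearised constraint \eqref{Phi}.

\begin{lemma} \label{lem: regularity}
For a stable configuration, the following hold.
\begin{itemize}
\item[$(a)$] A tangent vector $v_0$ at $t_0$ with $\xi\in\Xi$ and all $\eta_\alpha=0$ is the value at $t_0$ of a variation.
\item[$(b)$] If a Lax partner $M_i$ exists for every $t$, then it depends smoothly on $t$.
\end{itemize}
\end{lemma}
\begin{proof}
Take $W_0=\{|z|<2\}$, $W_1=C\setminus\{|z|\leq1\}$ and $W=W_0\cap W_1$. Write $\Hil(U)$ for the Hilbert space of square-integrable holomorphic $\g$-valued $1$-forms on $U$, and $\Xi_k\subset\Xi$ for the elements with pole of order at most $k$. With $\eta_\alpha=0$, formulas \eqref{Phi} and \eqref{EL} define a bounded operator
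\begin{equation*}
\Phi_t:\Xi_k\oplus\Hil(W_0)\oplus\Hil(W_1)\longrightarrow\Hil(W)
\end{equation*}
and a bounded functional $\EL_i$ on its domain. Both are smooth in $t$ in the operator norm.

We claim that $\Phi_{t_0}$ is surjective for all large $k$. By stability, the functionals $Y\mapsto\oint\langle[\xi,L^0],Y^0\rangle$ with $\xi\in\Xi$ have no common nonzero null vector in $H^0(C,E_{t_0})$. For large $k$, those with $\xi\in\Xi_k$ thus exhaust the dual of this space. Given $\omega\in\Hil(W)$, we may therefore choose $\xi\in\Xi_k$ so that $\omega-[\xi,L^0]$ satisfies the hypothesis of Lemma \ref{lem: gluing} for $V=E_{t_0}\cong E_{t_0}^*$. We obtain holomorphic $b^I$ on $W_I$ with $\gamma b^1\gamma^{-1}-b^0=\omega-[\xi,L^0]$. Near the boundary of $W_I$ the other form $b^{1-I}$ is bounded, so this equation shows that $b^I\in\Hil(W_I)$. The claim follows. Hence $R_t\coloneqq\Phi_t^*(\Phi_t\Phi_t^*)^{-1}$ is a right inverse of $\Phi_t$, defined and smooth near $t_0$.

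$(a)$ Choose $k$ large enough that $v_0$ lies in the domain, and put $v(t)=v_0-R_t\Phi_tv_0$. Then $v(t_0)=v_0$ and $\Phi_tv(t)=0$, and the latter equation continues $b^I$ holomorphically from $W_I$ to $U_I$. Multiplying by a bump function in $t$ gives the variation.

$(b)$ The computation proving Proposition \ref{prop: alternative}$(a)$ applies unchanged to forms $b^I$ defined only on $W_I$. For $Z\in\g$ and $|\zeta|<1$, it gives with Cauchy's formula
\begin{equation*}
\langle Z,M^0_i(\zeta)\rangle=\EL_i\Big(R_t\,\frac{Z\,\d z}{z-\zeta}\Big).
\end{equation*}
So $M^0_i$ is smooth in $(\zeta,t)$ for $|\zeta|<1$ and $t$ near the arbitrary point $t_0$. By \eqref{M constraints}, $M^1_i$ is then smooth along the circle $|z|=1/2$. By Riemann--Roch there is a function $f$, holomorphic on $U_1\setminus\{\sfq_i\}$, with principal part $1/z_i$ at $\sfq_i$. Since $M^1_i-fX_i$ is holomorphic on $U_1$, the maximum principle shows that its difference quotients in $t$, and successively those of its $t$-derivatives, converge uniformly outside this circle because they do so on it. Thus $M^1_i$ is smooth in $t$ throughout its domain, and so is $M^0_i$ by \eqref{M constraints}.
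\end{proof}

\begin{thebibliography}{CHSV}

\bibitem[At]{At} M.~F.~Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem[BR]{BR} I.~Biswas and S.~Ramanan, \emph{An infinitesimal study of the moduli of Hitchin pairs}, J. London Math. Soc. \textbf{49} (1994), 219--231.

\bibitem[Bo]{Bo} F.~Bottacin, \emph{Symplectic geometry on moduli spaces of stable pairs}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{28} (1995), 391--433.

\bibitem[CDS]{CDS} V.~Caudrelier, M.~Dell'Atti and A.~A.~Singh, \emph{Lagrangian multiforms on coadjoint orbits for finite-dimensional integrable systems}, Lett. Math. Phys. \textbf{114} (2024), arXiv:2307.07339.

\bibitem[CH]{CH} V.~Caudrelier and D.~Harland, \emph{On the geometry of Lagrangian one-forms}, Lett. Math. Phys. \textbf{115} (2025), 38, arXiv:2412.14700.

\bibitem[CHSV]{CHSV} V.~Caudrelier, D.~Harland, A.~A.~Singh and B.~Vicedo, \emph{The 3d mixed BF Lagrangian 1-form: a variational formulation of Hitchin's integrable system}, Commun. Math. Phys. (published December 2025), arXiv:2509.05127.

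\bibitem[H]{H} N.~Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. \textbf{54} (1987), 91--114.

\bibitem[Jo]{Jo} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, in Studies and Essays Presented to R.~Courant, Interscience (1948), 187--204.

\bibitem[K]{K} I.~Krichever, \emph{Vector bundles and Lax equations on algebraic curves}, Commun. Math. Phys. \textbf{229} (2002), 229--269.

\bibitem[LOZ]{LOZ} A.~M.~Levin, M.~A.~Olshanetsky and A.~Zotov, \emph{Hitchin systems -- symplectic Hecke correspondence and two-dimensional version}, Commun. Math. Phys. \textbf{236} (2003), 93--133.

\bibitem[LN]{LN} S.~Lobb and F.~Nijhoff, \emph{Lagrangian multiforms and multidimensional consistency}, J. Phys. A \textbf{42} (2009), 454013.

\bibitem[Ma]{Ma} E.~Markman, \emph{Spectral curves and integrable systems}, Compositio Math. \textbf{93} (1994), 255--290.

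\bibitem[Se]{Se} J.-P.~Serre, \emph{Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv. \textbf{29} (1955), 9--26.

\bibitem[VW]{VW} B.~Vicedo and J.~Winstone, \emph{3-dimensional mixed BF theory and Hitchin's integrable system}, Lett. Math. Phys. \textbf{112} (2022), 79, arXiv:2201.07300.

\end{thebibliography}

\end{document}
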